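\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{block}[equation]{}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Sinv}{S^{\mathrm{inv}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Mod}{Mod}
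\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}

\title{On gyrographs and the integral variation map\\ of isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Portilla Cuadrado and Sigur{\dh}sson proved that, for a particular model of each topological type of plane curve singularity, a spine of the Milnor fiber is a gyrograph weighted by Hironaka numbers. It recovers the integral variation map and the homotopy class of the monodromy.

We extend this theorem to every reduced function on every normal surface singularity, and recover the monodromy as a mapping class relative to the boundary. We determine exactly which auxiliary curves can replace the generic line, and we prove the converse: every gyrograph with positive weights describes the monodromy of such a function. Every gyrograph satisfies a numerical inequality, in which equality characterizes plane curves with a smooth auxiliary curve.

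Finally, we show that the gyration rule computes the integral variation map of an isolated singularity of any dimension, and that an auxiliary function can always be chosen so that this takes place in a basis of thimbles.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X,0)$ be a normal complex analytic germ of dimension $d+1\geq 2$, smooth away from $0$, and let $f:(X,0)\to(\C,0)$ have no critical points away from $0$. The fiber of the Milnor fibration
\[
 f^{-1}(\partial D_\eta)\cap B_\varepsilon\to\partial D_\eta,\qquad 0<\eta\ll\varepsilon,
\]
is a compact manifold $F$. The \emph{geometric monodromy} $G:F\to F$ can be taken to be the identity on $\partial F$, and so it defines the \emph{variation map}
\begin{align*}
 \Var:H_d(F,\partial F;\Z)&\to H_d(F;\Z)\\
 [a]&\mapsto[G(a)-a].
\end{align*}
When $X$ is smooth, this map is equivalent to the Seifert form. It carries less information than $G$, already for plane curves \cite{BM}.

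In \cite{PS}, building on \cite{PSspine}, Portilla Cuadrado and Sigur{\dh}sson introduced \emph{gyrographs}. These are ribbon graphs with weights, and with angles at certain vertices called repellers. For each topological type of plane curve they construct an analytic model, and a spine of its Milnor fiber whose repellers lie on a generic line. Their main theorem says that, for a generic angle, this spine is a gyrograph with weights given by the Hironaka numbers, and that it recovers $\Var$ and the homotopy class of $G$. The present work carries this theorem to all normal surfaces, proves a converse, and extends its homological part to all dimensions.

Our first contribution is Theorem~\ref{thm:spine}. Let $X$ be any normal surface, and let $L\subset X$ be a reduced curve having no branch in $\{f=0\}$. We call $L$ \emph{adapted} to $f$ if the Hironaka number changes along every edge of the resolution graph, except for those edges that cut off disks from $F\setminus L$. In that case the spine is a gyrograph, and it determines $G$ up to isotopy relative to $\partial F$ and $F\cap L$. If $L$ is not adapted, then no gyrograph with repellers $F\cap L$ does so. Every $f$ has adapted curves. In the plane any transverse line is adapted, so that no special model is needed, but on a singular surface a generic hyperplane section need not be.

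Our second contribution is the converse. Every gyrograph with positive weights describes the monodromy of a reduced function on a normal surface (Theorem~\ref{thm:real}). Moreover, let $\Rep$ be its set of repellers, and let $Q$ run through the components of their complement. Write $w_Q$ for the weight of $Q$, and $\nu_Q$ for its number of legs minus its Euler characteristic. Then
\[
 \sum_Q\nu_Qw_Q\ \geq\ |\Rep|-1,
\]
with equality if and only if $X$ and $L$ are both smooth (Theorem~\ref{thm:plane}). We also find that the multiplicity of a plane curve is the least number of repellers in a gyrograph for its monodromy.

Our third contribution holds for all $d$. An auxiliary function $g$ splits $H_d(F,F\cap\{g=0\})$ into summands $\Ch_e$, each with an angle and a weight. Theorem~\ref{thm:var} states that
\[
 \Var(x^\vee)=Kx-T_{e_r}\cdots T_{e_0}x,\qquad x\in\Ch_e.
\]
Here the classes $x^\vee$ generate $H_d(F,\partial F)$, the map $K$ permutes the summands, the $T_e$ are Picard--Lefschetz operators, and $e_0,\ldots,e_r$ are the turns of a gyration. By Theorem~\ref{thm:simple}, $g$ can always be chosen so that each summand has rank one and $K$ is a permutation matrix. For $d\geq2$ our results are homological: we do not determine the isotopy class of $G$, and we prove no converse.

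Several ingredients come from earlier work. The vector field and the reading of the monodromy as a gyration are those of \cite{PSspine,PS}, on a space constructed by A'Campo \cite{AC}. Mixed t\^ete-\`a-t\^ete graphs \cite{AFPP} are another model for monodromies on surfaces, and \cite{PStat} shows that they give exactly the monodromies of reduced functions. The analytic realization of pseudo-periodic maps is due to Matsumoto and Montesinos \cite{MM} and to Neumann and Pichon \cite{NP}; we use a direct plumbing in order to keep track of $L$. The surfaces of Section~\ref{s:gyro} are light-cone diagrams as in \cite{GW}. The growth of Hironaka numbers is studied in \cite{LMW,MaMi}, and Laplacians on resolution graphs in \cite{BFP,Ch}. The inequality above reduces to the classical computation of the different of a curve on a surface, for which see \cite{Ko}.

In higher dimensions our tool is L\^e's carrousel \cite{Le,Ti}. The closest result is Gabrielov's \cite{Ga}, which, for $X$ smooth, derives an intersection matrix of $f$ from one of a hyperplane section and the polar curve. In Massey's terminology \cite{Mas}, Theorem~\ref{thm:simple} produces a \emph{semi-simple} carrousel. There this is a hypothesis on a linear form. Here it is achieved for every $f$, by allowing $g$ to be nonlinear.

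\subsubsection*{Outline of the paper}

Section~\ref{s:prep} recalls the A'Campo space and identifies the inverse Hironaka numbers with the potential of an electrical network determined by the monodromy. In Section~\ref{s:gyro} we attach a mapping class to a gyrograph. Section~\ref{s:spine} goes from singularities to gyrographs, and Section~\ref{s:model} goes back. Section~\ref{s:var}, which is independent of the previous ones, treats arbitrary dimension. Section~\ref{s:ex} contains examples.

\section{Preparation}\label{s:prep}

Homology has integral coefficients. Angles are measured in $\R/\Z$, so that $\arg e^{2\pi ix}=x$. Until the end of Section~\ref{s:model}, $X$ is a surface.

\subsection{Initial data}

Let $C=\{f=0\}$, which is reduced. Let $L\neq\emptyset$ be a reduced curve germ, not necessarily Cartier, with no branch in common with $C$. The Milnor fiber $F$ is connected, and we set $\Rep=F\cap L$. We regard $G$ as an element of $\Mod(F,\Rep)$, the group of isotopy classes of homeomorphisms that fix $\partial F$ pointwise and preserve $\Rep$. Two classes are \emph{conjugate} if an orientation preserving homeomorphism of pairs takes one to the other.

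\begin{notation}
Let $\pi:Y\to X$ be a resolution, with nonempty exceptional divisor $D=\sum_{i\in\V}D_i$, such that $D+\tilde C+\tilde L$ has simple normal crossings. Here a tilde denotes strict transform. The dual graph has one edge for each crossing point, and one arrowhead $j$ for each branch $D_j$ of $\tilde C+\tilde L$. Let $D_i^\circ$ be $D_i$ minus its crossing points.

Let $m_j$ be the order of $f$ along $D_j$. Set $c_j=1$ on the branches of $\tilde L$ and $c_j=0$ on those of $\tilde C$. For $i\in\V$, define positive rational numbers $c_i$ by requiring $\sum_jc_jD_j$ to have degree zero on each exceptional curve. The \emph{Hironaka number} of $i\in\V$ is $h_i=m_i/c_i$, and its \emph{weight} is $w_i=h_i^{-1}$. The arrowheads of $C$ have weight $0$.
\end{notation}

The divisor $\sum_j(c_j-w_im_j)D_j$ has degree zero on $D_i$ and does not contain it. Hence
\begin{equation}\label{eq:balance}
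 \sum_{\text{edges }ij}(c_j-w_im_j)=0,\qquad i\in\V.
\end{equation}

\subsection{The A'Campo space}

\begin{block}\label{blc:acampo}
We use the following model of the Milnor fibration \cite{AC}. Let $\hat D_i$ be the real oriented blow-up of $D_i$ at the crossing points which are not on $\tilde L$. The fiber $F_\theta$ at angle $\theta$ contains a \emph{piece} $F_i$ for each $i\in\V$. It consists of the normal directions to $D_i$ in which $\arg f=\theta$, and is a cyclic covering of $\hat D_i$ of degree $m_i$. The set $\Rep$ lies over $\tilde L$.

At a crossing point where $f=y^{m_i}z^{m_j}$ with $m_i,m_j>0$, put $\alpha=\arg y$ and $\beta=\arg z$. There, $F_\theta$ contains the $\gcd(m_i,m_j)$ cylinders
\[
 \{(\alpha,\beta,\lambda)\in(\R/\Z)^2\times[0,1] : m_i\alpha+m_j\beta=\theta\}.
\]
Their ends $\lambda=0$ are glued to $F_i$. Their ends $\lambda=1$ are glued to $F_j$, or lie in $\partial F_\theta$ if $j$ is an arrowhead. There is a flow $G^s:F_\theta\to F_{\theta+s}$ which rotates the normal directions to $D_i$ by $s/m_i$, and acts on the cylinders by
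\begin{equation}\label{eq:flow}
 (\alpha,\beta,\lambda)\mapsto\Bigl(\alpha+\frac{(1-\lambda)s}{m_i},\ \beta+\frac{\lambda s}{m_j},\ \lambda\Bigr).
\end{equation}
The geometric monodromy is $G=G^1$.
\end{block}

\begin{definition}
An edge is \emph{dead} if it has cylinders and their cores bound disks in $F\setminus\Rep$. The curve $L$ is \emph{adapted} to $f$ if $h_i\neq h_j$ for every edge $ij$, with $i,j\in\V$, which is not dead.
\end{definition}

\begin{remark}\label{rem:plane}
A \emph{bamboo} is a chain of rational exceptional vertices, the last of valency one and the others of valency two, counting edges to arrowheads. The part of $F$ over a bamboo attached to an exceptional vertex is a union of disks. So the edges of such a bamboo, and the edge attaching it, are dead.

Suppose that $X$ is smooth and $L$ is a line transverse to $C$. In the minimal resolution dominating the blow-up of the origin, the Hironaka numbers increase strictly along the geodesics from the first exceptional curve to the arrowheads of $C$, and the remaining vertices form bamboos \cite{LMW}. Thus $L$ is adapted.
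\end{remark}

\subsection{Hironaka numbers as potentials}

\begin{definition}
Let $F$ be a compact connected oriented surface with boundary, and $\Rep$ a finite set of interior points. A \emph{network} for $G\in\Mod(F,\Rep)$ is a finite family of disjoint simple closed curves $a$ in the interior of $F\setminus\Rep$, with rational numbers $r_a>0$, such that
\[
 G^N=\prod_a\tau_a^{Nr_a}
\]
for some $N\geq1$. Here $\tau_a$ is the right-handed Dehn twist, and the exponents are integers. The components of the complement of the curves are the \emph{regions}. The \emph{potential} is the function $w$ on regions that vanishes on those meeting $\partial F$, and on every other region $B$ satisfies
\begin{equation}\label{eq:kirch}
 \sum_{a\subset\partial B}\frac{w_B-w_{B_a}}{r_a}=|\Rep\cap B|,
\end{equation}
where $B_a$ is the region on the other side of $a$. It exists and is unique by the maximum principle. The \emph{current} through $a$ is $|w_B-w_{B_a}|/r_a$. The network is \emph{conducting} if every curve with zero current bounds a disk in $F\setminus\Rep$. In the free abelian group on the set $\R$, we put
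\[
 \wt(G)=-\sum_B\chi(B\setminus\Rep)\,[w_B].
\]
\end{definition}

\begin{lemma}\label{lem:network}
The element $\wt(G)$ and the property of being conducting depend only on the conjugacy class of $G$, and not on the network.
\end{lemma}

\begin{proof}
If $a$ bounds a disk, then adding \eqref{eq:kirch} over the regions inside shows that the current through $a$ is the number of points of $\Rep$ in the disk. We use two moves.

If a region is a disk with at most one point of $\Rep$, erase its boundary curve, and give the merged region the potential of the outer one. Either the two potentials were equal and the curve bounded a disk in $F\setminus\Rep$, or the current was $1$ and the inner region had $\chi(B\setminus\Rep)=0$.

If a region is an annulus without points of $\Rep$ between two curves $a,a'$, then their currents agree. Replace them by one curve with the number $r_a+r_{a'}$, which carries the same current.

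Both moves preserve \eqref{eq:kirch}, $\wt(G)$, and whether the network is conducting. When no move applies, the curves are pairwise non-isotopic in $F\setminus\Rep$, and none bounds a disk with at most one point of $\Rep$. A product of nonzero powers of twists along such a family determines the family up to isotopy, together with the exponents \cite[Section 3.3]{FM}. We conclude by applying this to a common multiple of the integers $N$.
\end{proof}

\begin{lemma}\label{lem:hironaka}
The cores of the cylinders in \ref{blc:acampo} form a network for the geometric monodromy, whose potential is $w_i$ on $F_i$. Consequently, $w_i=w_j$ on dead edges, the network is conducting if and only if $L$ is adapted, and
\[
 \wt(G)=-\sum_{i\in\V}m_i\,\chi(D_i^\circ)\,[w_i].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:flow}, the cores form a network with $r_a=\gcd(m_i,m_j)/(m_im_j)$. Substitute the weights in the left side of \eqref{eq:kirch}, and add over the components of $F_i$. The result is
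\[
 \sum m_im_j(w_i-w_j)=-m_i\sum(c_j-w_im_j),
\]
the sums being over the edges $ij$ that do not lead to $\tilde L$. By \eqref{eq:balance} this equals $m_i\,\tilde L\cdot D_i=|\Rep\cap F_i|$. Since $G$ permutes the components of $F_i$ transitively, \eqref{eq:kirch} holds for each of them.
\end{proof}

In particular, being adapted does not depend on the resolution.

\section{Gyrographs}\label{s:gyro}

\subsection{Gyrations}

\begin{block}\label{blc:data}
Consider the following data.
\begin{enumerate}
\item A disjoint union $\Theta$ of oriented circles of length $1$, indexed by a nonempty finite set $\Rep$ of \emph{repellers}.
\item A finite ribbon graph $P$ with a set $\Lambda$ of univalent vertices, the \emph{legs}, which are identified with distinct points of $\Theta$. We require that $\Theta\cup P$ is connected and that every boundary cycle of $P$ passes through a leg.
\item A real \emph{weight} $w_Q>0$ for each component $Q$ of $P$. We write $w_e=w_Q$ for a leg $e$ of $Q$.
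\end{enumerate}
Collapsing each circle of $\Theta\cup P$ to its repeller gives a ribbon graph $S$. For a leg $e$, the \emph{safe walk} $\omega_e$ is the path in $P$ that starts at $e$, turns right at every vertex, and stops at the next leg, which we call $\sigma(e)$.

The \emph{gyration} $\gamma_x$ starts at $x\in\Theta$ at time $0$ and moves forward with unit speed. Whenever it arrives at a leg $e$ at a time $t$ with
\[
 0\leq t<w_e,
\]
it \emph{takes a turn}: it runs through $\omega_e$ in no time, and continues along $\Theta$ from $\sigma(e)$. If $x$ is a leg, this includes a turn at time $0$. Let $\phi_t(x)$ be its position at time $t$, before any turn at that time. Let $\delta_e$ be the part of $\gamma_e$ up to its arrival at $\phi_{w_e}(e)$ at time $w_e$.
\end{block}

\begin{definition}\label{def:gyro}
A \emph{gyrograph} consists of such data and an automorphism $k$ of the ribbon graph $P$, preserving legs and weights, such that $\phi_{w_e}(e)=k(e)$ for every leg $e$.
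\end{definition}

Choose levels $0=t_0<t_1<\cdots<t_{q+1}$ so that all weights are among $t_1,\ldots,t_q$, and let $\Lambda_j$ be the set of legs of weight $t_j$. For $0\leq j\leq q$, cut $\Theta$ at each leg $e$ of weight greater than $t_j$. Join the arc arriving at $e$ to the arc leaving $\sigma(e)$, and call the junction $e$. This gives a union $\Theta_j$ of oriented metric circles with the same underlying set as $\Theta=\Theta_q$. If $\rot_j^s$ is its rotation by the length $s$, then
\begin{equation}\label{eq:phi}
 \phi_t=\rot_j^{\,t-t_j}\circ\,\phi_{t_j},\qquad t_j\leq t\leq t_{j+1}.
\end{equation}
All isometries below preserve orientation.

\begin{lemma}\label{lem:isom}
In a gyrograph, $\phi_t$ is an isometry of $\Theta_j$ for $t_j\leq t\leq t_{j+1}$.
\end{lemma}

\begin{proof}
We have $\phi_0=\id$. By \eqref{eq:phi}, it suffices to show that if $\phi=\phi_{t_j}$ is an isometry of $\Theta_{j-1}$, then it is one of $\Theta_j$. These spaces differ only in the arcs that leave the points of $\Lambda_j$, and $\phi=k$ on $\Lambda_j$. The arc leaving $\sigma(e)$ in $\Theta_j$ is the arc leaving $e$ in $\Theta_{j-1}$. It is mapped to the arc leaving $k(e)$ in $\Theta_{j-1}$, which is the one leaving $\sigma k(e)=k\sigma(e)$ in $\Theta_j$.
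\end{proof}

\begin{remark}\label{rem:dictionary}
In the notation of \cite{PS}, $w$ is $\varsigma^\vee$, which we always take positive, and $k$ is $k_P$. Definition~\ref{def:gyro} is the \emph{relative} gyrograph property. The definition in \cite{PS} also asks for weights $\varsigma$, an isometry $k_\Theta$ and an \emph{absolute} gyrograph property. By Lemma~\ref{lem:isom} these can always be supplied: fix $T\geq\max w$, and set $\varsigma=T-w$ and $k_\Theta=\phi_T$. The absolute gyration of $e$ is the part of $\gamma_e$ between the times $w_e$ and $T$. The inequalities governing turns are not stated uniformly in \cite{PS}. We use the rule produced by the isotopy in the proof of its main theorem.
\end{remark}

\subsection{The twist of a gyrograph}

\begin{block}\label{blc:model}
We construct a thickening $F$ of $S$ from the data in \ref{blc:data}. Subdivide $P$ so that no edge joins two legs. For each leg $e$, attach a new edge, the \emph{tail} of $\omega_e$, in one of the corners of $P$ through which $\omega_e$ passes. Let $P_j^+$ be the union of the components of weight $t_j$ and their tails.

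For each component $I$ of $\Theta_j\setminus\Lambda_j$, take a strip $I\times[0,1]$. If $I$ is an arc from $\sigma(e)$ to $e'$, glue the two sides of the strip to $P_j^+$. The first goes from the tail of $\omega_e$ along $\omega_e$ to $\sigma(e)$, and the second from the tail of $\omega_{e'}$ backwards along $\omega_{e'}$ to $e'$. The result is a surface $B_j$ with bottom $\Theta_{j-1}$ and top $\Theta_j$. Set $Z_j=\Theta_j\times[t_j,t_{j+1}]$, with the product orientation. Then $F$ is obtained from
\[
 Z_0\cup B_1\cup Z_1\cup\cdots\cup B_q\cup Z_q
\]
by attaching a cone to each circle at the top of $Z_q$. The cone points form the set $\Rep$.

We embed $\Theta\cup P$ in $F$ by placing $\Theta$ at the top of $Z_q$ and prolonging the legs vertically. For $x\in\Theta$, let $v_x$ be the vertical path from $\partial F$ to $x$ which passes through the point $x$ of every $\Theta_j$. If $x=e\in\Lambda_j$, it crosses $B_j$ along the side of the strip that ends at $e$.
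\end{block}

\begin{definition}
A homeomorphism $G$ of $F$ is \emph{gyrating} if it is the identity on $\partial F$, preserves $\Rep$ and each $Z_j$ and $B_j$, and satisfies the following.
\begin{enumerate}
\item On $Z_j$ it is $(x,t)\mapsto(\rot_j^{\,t-t_j}\psi_j(x),t)$, for an isometry $\psi_j$ of $\Theta_j$.
\item On $B_j$ it restricts to an automorphism of $P_j^+$, and permutes the vertical segments of the strips.
\end{enumerate}
Such a map induces an automorphism $k$ of $P$.
\end{definition}

\begin{prop}\label{prop:twist}
An automorphism $k$ is induced by a gyrating homeomorphism $G$, for some choice of tails, if and only if it makes the data a gyrograph. In that case, for each path $p$ in $P$ from a leg $e$ to a leg $e'$,
\begin{equation}\label{eq:arcs}
 G(v_e\,p\,v_{e'}^{-1})\simeq v_e\,\delta_e\,k(p)\,\delta_{e'}^{-1}\,v_{e'}^{-1}
\end{equation}
in $F\setminus\Rep$, with fixed end points. These relations determine the class of $G$ in $\Mod(F,\Rep)$.
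\end{prop}

\begin{proof}
Let $G$ be gyrating. We show by induction that $\psi_j=\phi_{t_j}$, starting from $\psi_0=\id$. If this holds for $j-1$, then $G$ acts on the bottom of $B_j$ by $\phi_{t_j}$, by \eqref{eq:phi}. It acts on the top by the same map of sets. Off $\Lambda_j$ this follows from condition (ii), and on $\Lambda_j$ by taking limits along the arriving arcs. In particular $k(e)=\psi_j(e)=\phi_{w_e}(e)$ for $e\in\Lambda_j$.

Conversely, given a gyrograph, choose the subdivision and the tails $k$-equivariantly. Give each edge length one, and glue the sides of the strips at constant speed. By Lemma~\ref{lem:isom} we may define $G$ by $\psi_j=\phi_{t_j}$, by $\phi_{t_j}\times\id$ on the strips of $B_j$, and by coning at the top.

To prove \eqref{eq:arcs}, join each point $(x,t)\in Z_i$ to $\Theta$ along $v_x$. As $x$ moves forward in $\Theta_i$, this path varies continuously, except when $x$ leaves a junction $e''$, where it changes by the safe walk $\omega_{e''}$. Now let $e\in\Lambda_j$, and let $v'_e$ be the part of $v_e$ up to the top of $B_j$. The path $G(v'_e)$ crosses each $Z_i$, for $i<j$, along the graph of $t\mapsto\phi_t(e)$, and it crosses each $B_i$ along one of the paths $v_x$. Therefore $G(v'_e)$, followed by the prolongation of the leg $k(e)$, is homotopic to $v_e\delta_e$. Since $G$ acts by $k$ on $P\cap B_j$, this gives \eqref{eq:arcs}.

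Finally, assume that $P\neq\emptyset$, as otherwise $\Mod(F,\Rep)$ is trivial. The starting points of the $v_e$ meet every component of $\partial F$. The paths $v_e$ identify the fundamental groupoid of $F\setminus\Rep$ on these points with that of $\Theta\cup P$ on $\Lambda$. The latter is generated by paths in $P$ and by the arcs of $\Theta$ between consecutive legs. The walk $\omega_e$, followed by the arc leaving $\sigma(e)$, corresponds to an arc of $\partial F$, which $G$ fixes. So \eqref{eq:arcs} determines the action of $G$ on the whole groupoid. By the Alexander method \cite[Section 2.3]{FM}, it determines the mapping class.
\end{proof}

\begin{definition}
The class of $G$ in $\Mod(F,\Rep)$ is the \emph{twist} of the gyrograph.
\end{definition}

\begin{remark}\label{rem:spoors}
The twist induces both spoors of \cite{PS}. The same proof gives $G(v_e)\simeq v_e\gamma_e$, with $\gamma_e$ stopped at time $t_{q+1}$. By \eqref{eq:arcs}, $G$ therefore sends a path $p$ to $k(p)$ with an absolute gyration added at each end, which is the monodromy spoor. Also by \eqref{eq:arcs},
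\begin{equation}\label{eq:spoor}
 \Var[v_e\,p\,v_{e'}^{-1}]=\delta_e+k(p)-\delta_{e'}-p.
\end{equation}
If the two sides of an edge lie on $\omega_e$ and $\omega_{e'}$, let $p$ follow $\omega_e$ to its midpoint and return along $\omega_{e'}$. Then $v_e\,p\,v_{e'}^{-1}$ is a dual segment of the edge, and \eqref{eq:spoor} is its variation spoor.
\end{remark}

For a component $Q$ of $P$, put $\nu_Q=|\Lambda\cap Q|-\chi(Q)\geq0$.

\begin{lemma}\label{lem:gyronet}
The twist of a gyrograph has a conducting network, and $\wt(G)=\sum_Q\nu_Q[w_Q]$.
\end{lemma}

\begin{proof}
Take the map $G$ constructed in Proposition~\ref{prop:twist}. Call a component of some $B_j$ a \emph{block} if it meets $P$. A power $G^N$ fixes all the $P_j^+$ pointwise, and so it is the identity on the blocks. Collapse the vertical segments in the other components of the $B_j$.

The rest of $F$ then consists of one disk around each repeller, and of cylinders $(\R/\ell_a\Z)\times[w_a^-,w_a^+]$, where $w_a^-<w_a^+$. Their ends lie on blocks of these weights, or on $\partial F$ when $w_a^-=0$. The map $G$ sends the cylinder $a$ to a cylinder $a'$ by
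\begin{equation}\label{eq:shear}
 (x,t)\mapsto(x+t+\beta_a,\ t)
\end{equation}
for a constant $\beta_a$. Thus the cores form a network with $r_a=(w_a^+-w_a^-)/\ell_a$. The top and the bottom of a block have the same length, and this is \eqref{eq:kirch} for the weights. So the weights are the potential, and the currents are the lengths $\ell_a>0$. A block $B$ retracts onto the union of its top and $P\cap B$, which gives $\chi(B)=-\sum_{Q\subset B}\nu_Q$.
\end{proof}

\section{The invariant spine as a gyrograph}\label{s:spine}

\subsection{Description of the flow}

Assume that $L$ is adapted to $f$. Each cylinder of a dead edge, together with the disk that it bounds, is a closed disk in $F_\theta$. Any two of these disks are nested or disjoint. Collapse each maximal one to a point, and blow up each point of $\Rep$ to its circle of directions. The flow $G^s$ acts on the resulting surfaces. Each piece $F_i$ either disappears, or becomes a branched covering of the real oriented blow-up of $D_i$ at the crossings which are not dead. We now consider only the pieces that remain.

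By \eqref{eq:balance}, there is a harmonic function $H_i$ on $D_i^\circ$, unique up to a constant, such that
\[
 H_i=(c_j-w_im_j)\log|z|+\text{(a harmonic function)}
\]
near a crossing point $z=0$ with $D_j$. The coefficient is $1$ at $\tilde L$, and $m_j(w_j-w_i)$ elsewhere. By Lemma~\ref{lem:hironaka} and our assumption, it vanishes exactly at the dead edges. Since $F$ has no closed component, some edge at $i$ is not dead, and so $H_i$ is not constant.

Pull $H_i$ back to $F_i$, and take its gradient with respect to a conformal metric. The singularities are finitely many saddles, possibly multipronged. Near a pole of $H_i$ the trajectories are radial in a suitable holomorphic coordinate, so they extend transversely to $\partial F_i$. They enter from the repellers and from the sides of larger weight, and leave through the sides of smaller weight. The conjugate differential $dx={*dH_i}/2\pi$ is an invariant transverse measure, which gives length $1$ to the circle of each repeller.

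On the cylinders of an edge $ij$, put
\[
 t=(1-\lambda)w_i+\lambda w_j,\qquad dx=c_i\,d\alpha+c_j\,d\beta .
\]
On $F_\theta$ we have $dx=(c_j-w_im_j)\,d\beta=(c_i-w_jm_i)\,d\alpha$, so this agrees with the measures on the adjacent pieces. As trajectories we take the lines on which $x$ is constant, with $t$ decreasing. By \eqref{eq:flow}, in these coordinates
\begin{equation}\label{eq:xflow}
 G^s(x,t)=(x+st+\mathrm{const},\ t).
\end{equation}

\begin{definition}
The \emph{invariant spine} $\Sinv_\theta$ is the union of the repellers, the saddles, and the trajectories that end at a saddle. A saddle in $F_i$ has weight $w_i$. The angle $\theta$ is \emph{generic} if no trajectory joins saddles of different weights.
\end{definition}

If $L$ is the divisor of a function $g$, then $H_i$ is a negative multiple of $\log|f^{c_i}/g^{m_i}|$. So, for the model and the line used in \cite{PS}, we obtain the spine of that paper.

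\begin{lemma}
All but finitely many angles are generic.
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$, identify $F_0$ with $F_\theta$ by $G^\theta$. The trajectories in the pieces are then independent of $\theta$. The passage across a piece is a local isometry, defined off a finite set. By \eqref{eq:xflow}, the passage across a cylinder from weight $w^+$ to weight $w^-$ is the one for $\theta=0$, followed by the rotation by $\theta(w^+-w^-)$.

Follow a separatrix leaving a saddle of weight $w$. We claim that, after removing finitely many angles, on each remaining interval it enters the next piece, of weight $w'$, at a point that moves with constant speed $w-w'>0$. Such a point lies in the finite exceptional set of that piece for only finitely many $\theta$. Hence the claim follows by induction on the number of cylinders crossed. This number is bounded, since the weight decreases, and there are finitely many separatrices.
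\end{proof}

\subsection{The gyrograph of a function on a normal surface}

\begin{thm}\label{thm:spine}
Let $f$ be a reduced function on a normal surface germ $(X,0)$, and let $L$ be a reduced curve with no branch in $\{f=0\}$.
\begin{enumerate}
\item If $L$ is adapted and $\theta$ is generic, then $\Sinv_\theta$ is a gyrograph with repellers $F\cap L$ and weights $h_i^{-1}$. Its twist is the geometric monodromy in $\Mod(F,F\cap L)$. In particular, its spoors give the homotopy class of the monodromy and the variation map.
\item If $L$ is not adapted, then the geometric monodromy in $\Mod(F,F\cap L)$ is not conjugate to the twist of any gyrograph.
\item There are curves adapted to $f$. If $X$ is smooth, every line transverse to $\{f=0\}$ is one.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $t_1<\cdots<t_q$ be the weights of the remaining pieces, and choose $t_{q+1}>t_q$. To the circle of each repeller in $F_i$, attach a cylinder with $t\in[w_i,t_{q+1}]$ and then a cone. Extend $G$ by \eqref{eq:xflow} and by coning. Wherever the interior of a cylinder crosses a level $t_j$, insert a product annulus, with the product action. By the Alexander trick, these changes and the collapsing of dead disks do not affect the mapping class.

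Let $B_j$ be the union of the pieces and the inserted annuli at level $t_j$. Let $P_j^+$ be the union of the saddles in $B_j$ and their separatrices in $B_j$. Its legs are the points on the incoming boundary, and its tails are the separatrices that reach the outgoing boundary.

The function $H_i$ increases along trajectories and has no local extrema. Hence every trajectory in $B_j\setminus P_j^+$ runs from the incoming to the outgoing boundary. These trajectories form strips whose two ends are isometric. Each side of each edge of $P_j^+$ borders a strip, and each side of a strip runs from a leg to the end of a tail. Therefore the two sides that share a tail form, once the tail is deleted, a safe walk from a leg to the next leg, and these walks exhaust the boundary cycles. Thus $B_j$ has the form described in \ref{blc:model}.

Since $\theta$ is generic, the legs of all the $B_j$ flow backwards to distinct points on the circles of the repellers. Descending induction on $j$ now identifies $F_\theta$ with the surface of \ref{blc:model} for the graph $\Sinv_\theta$. The map $G$ preserves trajectories in the pieces, and is given by \eqref{eq:xflow} on the cylinders, so it is gyrating. Proposition~\ref{prop:twist} and Remark~\ref{rem:spoors} finish the proof.

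(ii) This follows from Lemmas~\ref{lem:network}, \ref{lem:hironaka} and \ref{lem:gyronet}.

(iii) Theorem~\ref{thm:simple} below gives a reduced curve $\{g=0\}$ whose Hironaka numbers are pairwise distinct. The second claim is Remark~\ref{rem:plane}.
\end{proof}

The condition on $\theta$ is also necessary for the spine to carry these weights. At any other angle they are not constant on the components of $\Sinv_\theta\setminus\Rep$.

\section{Construction of an analytic model}\label{s:model}

\subsection{The singularity of a gyrograph}

\begin{thm}\label{thm:real}
The twist of any gyrograph is conjugate to the geometric monodromy, in $\Mod(F,F\cap L)$, of a reduced function $f$ on a normal surface germ $(X,0)$ with a reduced curve $L$. For every such triple $(X,f,L)$, the curve $L$ is adapted and
\begin{equation}\label{eq:weights}
 \sum_Q\nu_Q\,[w_Q]=-\sum_{i\in\V}m_i\,\chi(D_i^\circ)\,[h_i^{-1}].
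\end{equation}
In particular, every weight $w_Q$ with $\nu_Q>0$ is the inverse of a Hironaka number.
\end{thm}

\begin{proof}
Only the existence needs proof, as the rest follows from Lemmas~\ref{lem:network}, \ref{lem:hironaka} and \ref{lem:gyronet}. If $P$ is empty, take two transverse lines in $\C^2$. Otherwise we keep the notation from the proof of Lemma~\ref{lem:gyronet}, and set $n_a=Nr_a\in\Z_{>0}$ and $\zeta=e^{2\pi i/N}$.

Remove each cylinder $a$ from $F$. Cap its lower end by a unit disk with coordinate $z_a$, and its upper end by one with coordinate $y_a$, so that $z_a=e^{2\pi ix/\ell_a}$ and $y_a=e^{-2\pi ix/\ell_a}$ on the boundaries. When the lower end lies in $\partial F$, the first disk is a component by itself, and we enlarge it to $\{|z_a|<2\}$. Call the resulting surface $\Sigma$.

The restriction of $G$ to the blocks extends linearly over the new disks, and by coning over the disks of the repellers, to a homeomorphism $\Phi$ of $\Sigma$ with $\Phi^N=\id$. By \eqref{eq:shear},
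\begin{equation}\label{eq:Phi}
 z_{a'}\circ\Phi=e^{2\pi i(w_a^-+\beta_a)/\ell_a}z_a,\qquad
 y_{a'}\circ\Phi=e^{-2\pi i(w_a^++\beta_a)/\ell_a}y_a .
\end{equation}
It is the identity on the noncompact components. Choose a $\Phi$-invariant complex structure on $\Sigma$ in which the $z_a$ and $y_a$ are holomorphic. To do so, extend the structure from the images of the disks to the quotient orbifold, and pull it back.

From $\Sigma\times\{|s|<1\}$ remove the sets $\{|z_a|\leq|s|^{n_a}\}$ and $\{|y_a|\leq|s|^{n_a}\}$, and glue in
\[
 \{z_ay_a=s^{n_a},\ |z_a|<1,\ |y_a|<1\}.
\]
We obtain a normal surface $Y'$ with a function $s$. Equation \eqref{eq:Phi} multiplies $z_ay_a$ by $\zeta^{-n_a}$. Hence $\Phi$, together with $s\mapsto\zeta^{-1}s$, defines an action of $\Z/N\Z$ on $Y'$. It is free where $s\neq0$, and $f=s^N$ descends to the normal quotient.

Along a noncompact component of $\{s=0\}$, away from its node, $(z_a,f)$ are coordinates on the quotient. So, outside the compact curves in $\{f=0\}$, the quotient is smooth and $f$ is a submersion. On a resolution, the compact part of $\{f=0\}$ is connected and meets the noncompact part, and so it is negative definite by Zariski's lemma. By Grauert's criterion \cite{Gr} it contracts to a normal point $(X,0)$. Let $L$ be the image of $\Rep\times\{|s|<1\}$.

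For $s>0$, identify $F$ with the fiber of $Y'$ over $s$, truncated at $|z_a|=1$ on the noncompact components. On the cylinder $a$ we use
\[
 z_a=s^{n_a\lambda}e^{2\pi ix/\ell_a},\qquad\lambda=\frac{t-w_a^-}{w_a^+-w_a^-}.
\]
For small $s$ this is the Milnor fiber of $f$, up to a collar. The same formula trivializes the family over the arc from $s$ to $\zeta s$, along which $f$ makes one turn. At the end of the arc, $x$ has been replaced by $x+t-w_a^-$. Applying $\Phi$ brings us back to the fiber over $s$ and gives $x+t+\beta_a$, which is \eqref{eq:shear}. Thus the monodromy equals $G$ outside the disks of the repellers, and it is isotopic to $G$ by the Alexander trick.
\end{proof}

\subsection{Recognizing plane curves}

\begin{definition}
For a gyrograph, set $\kappa=|\Rep|-\sum_Q\nu_Qw_Q$.
\end{definition}

\begin{thm}\label{thm:plane}
Let $(X,f,L)$ realize the twist of a gyrograph. Then either $\kappa\leq0$, or $\kappa=1/n$ for a positive integer $n$. Furthermore:
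\begin{enumerate}
\item $\kappa=1$ if and only if $X$ and $L$ are smooth.
\item For $n\geq2$, we have $\kappa=1/n$ if and only if $X$ is a cyclic quotient singularity of order $n$ and $L$ is a curvette at an end of the chain of its minimal resolution.
\end{enumerate}
\end{thm}

\begin{proof}
Put $Z_f=\sum_{i\in\V}m_iD_i$ and $Z_L=\sum_{i\in\V}c_iD_i$. Then
\[
 |\Rep|=Z_f\cdot\tilde L=-Z_f\cdot Z_L=\tilde C\cdot Z_L,\qquad
 \chi(D_i^\circ)=-(K_Y+D+\tilde C+\tilde L)\cdot D_i .
\]
Let $A=\sum_{i\in\V}a_iD_i$ be the rational cycle with $A\cdot D_i=(K_Y+D+\tilde L)\cdot D_i$ for all $i\in\V$. By \eqref{eq:weights},
\[
 \kappa=|\Rep|+\sum_{i\in\V}c_i\,\chi(D_i^\circ)=-A\cdot Z_L=A\cdot\tilde L .
\]
The last number does not involve $C$, which we now forget. It does not change when a point of $D$ is blown up: the $a_i$ stay the same, and blowing up a point of $D_i\cap\tilde L$ creates a curve with coefficient $a_i$. So we may contract $(-1)$-curves for as long as $D$ stays nonempty and $D+\tilde L$ keeps simple normal crossings. If $D_i$ has genus $p_i$ and valency $\mathrm{val}_i$, the $a_i$ solve
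\begin{equation}\label{eq:disc}
 -D_i^2\,a_i-\sum_{\text{edges }ij}a_j=2-2p_i-\mathrm{val}_i,
\end{equation}
with $a_j=0$ at arrowheads.

Consider a bamboo attached to a vertex or arrowhead $i$. Let $n$ be the determinant of the negative of its intersection matrix, and $n'$ the same determinant with the first vertex deleted. Solving \eqref{eq:disc} along the bamboo gives the value $(n'a_i+1)/n$ at its first vertex.

If the whole graph is a bamboo attached to an arrowhead, this gives $\kappa=1/n$. The bamboo is then either a single $(-1)$-curve or a Hirzebruch--Jung chain. These are exactly the situations described in (i) and (ii).

It remains to show that $\kappa\leq0$ in all other cases. Every bamboo is now attached to an exceptional vertex and has no $(-1)$-curve, so its determinant is at least $2$. Eliminate the maximal bamboos from \eqref{eq:disc}. The new matrix is positive definite with nonpositive entries off the diagonal, and so its inverse has nonnegative entries. Suppose that a remaining vertex $i$ carries bamboos with determinants $n_1,\ldots,n_r$, and has $b$ other edges. The new right side at $i$ is
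\[
 2-2p_i-b-\sum_{l=1}^r\Bigl(1-\frac1{n_l}\Bigr).
\]
We have $b\geq1$, because the graph is connected and has an arrowhead. So this number can be positive only if $p_i=0$, $b=1$ and $r\leq1$. But then $i$ would lie on a bamboo. Hence $a_i\leq0$ at all remaining vertices, which include those meeting $\tilde L$.
\end{proof}

\begin{cor}
The multiplicity of a reduced plane curve germ is the least number of repellers of a gyrograph whose twist, after forgetting the repellers, is conjugate to its geometric monodromy.
\end{cor}

\begin{proof}
A transverse line attains this number, by Theorem~\ref{thm:spine}. Given any such gyrograph, take $(X,f,L)$ as in Theorem~\ref{thm:real}. The open book of $f$ is that of the plane curve. So the link of $X$ is $S^3$, and $X$ is smooth by Mumford's theorem \cite{Mu}. The curve $C=\{f=0\}$ has the same embedded link as the given one, and hence the same multiplicity. Finally, $|\Rep|=C\cdot L$ is at least that multiplicity.
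\end{proof}

\section{The variation operator in any dimension}\label{s:var}

We return to $X$ and $f$ as in the introduction, with $d\geq1$ arbitrary. An \emph{auxiliary function} is a germ $g:(X,0)\to(\C,0)$, without critical points away from $0$, such that $\{f=0\}$ and $\{g=0\}$ are transverse away from $0$. A generic linear form is an example.

\subsection{A chain complex}

\begin{block}
The critical locus $\Gamma$ of $(g,f)$ on $X\setminus\{0\}$ does not meet $\{fg=0\}$ near $0$. Indeed, on a curve through $0$ in $\overline\Gamma\cap\{f=0\}$ the function $g$ would be constant, hence zero, against transversality; the same holds with $f$ and $g$ exchanged. So $\Gamma$ is a curve or is empty.

We use the usual description of the Milnor fibration over a bidisk \cite{Le,Lo}. Let $\eta\ll\rho\ll\varepsilon$ and $\D=\{|u|\leq\rho\}\subset\C$. The fibers are
\[
 F_\theta=B_\varepsilon\cap\{f=\eta e^{2\pi i\theta}\}\cap g^{-1}(\D),
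\]
and the restriction of $(g,f)$ to $\partial B_\varepsilon$ is a trivial fibration over the bidisk. From now on, preimages by $g$ are taken in $F=F_\theta$. The regular fibers, among them $F'=g^{-1}(0)$, have Stein interior, and so have the homotopy type of complexes of dimension at most $d-1$.
\end{block}

\begin{block}
Parametrize a branch of $\Gamma$ so that $f=y^m$ and $g=\gamma y^c+\cdots$, with $\gamma\neq0$. It gives $m$ critical points of $g$ on $F_\theta$. As $\eta\to0$, their critical values have modulus asymptotic to $|\gamma|\eta^{c/m}$, and arguments tending to $\arg\gamma+c(\theta+l)/m$, for $l\in\Z/m\Z$. An \emph{edge} is a pair $e=(w_e,\theta_e)$ of an exponent $c/m$ and a limit argument that occurs in this way. The numbers $w_e^{-1}$ are the polar quotients of $(f,g)$.

When $\theta$ increases by $s$, the angle $\theta_e$ increases by $sw_e$. So $k(e)=(w_e,\theta_e+w_e)$ is again an edge, and for all but finitely many $\theta$ distinct edges have distinct angles. Fix such a $\theta$. Choose $\epsilon'$ small, $b$ large, and then $\eta$ small. The sectors
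\[
 \Delta_e=\{b^{-1}\eta^{w_e}\leq|u|\leq b\eta^{w_e},\ |\arg u-\theta_e|\leq\epsilon'\}
\]
then have disjoint ranges of angles, and sectors of different weights lie in disjoint annuli. Their interiors contain all the critical values. This remains true on $F_{\theta+s}$ if each $\Delta_e$ is rotated by $sw_e$.

Let $p_e$ be the corner of $\Delta_e$ with least modulus and argument $\theta_e-\epsilon'$. Let $\iota_e$ and $o_e$ be the radial paths from $p_e$ to $0$ and to $\partial\D$.
\end{block}

\begin{block}
Let $\alpha$ be a path from $u$ to $u'$ which avoids the interiors of the sectors. For $x\in H_d(F,g^{-1}(u))$, define $x\cdot\alpha\in H_d(F,g^{-1}(u'))$ by adding to $x$ the tube swept out by $\partial x$ along $\alpha$. This depends only on the homotopy class of $\alpha$ among such paths, and is compatible with concatenation. The group $H_d(F)$ injects into each of these relative groups, and its elements are left unchanged.

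Retracting $\D$ onto the union of the $\iota_e$ and the $\Delta_e$, and using excision, we get
\[
 \Ch:=H_d(F,F')=\bigoplus_e\Ch_e,\qquad
 \Ch_e=H_d\bigl(g^{-1}(\Delta_e),g^{-1}(p_e)\bigr)\cdot\iota_e .
\]
The module $\Ch_e$ is free, of rank the sum of the Milnor numbers of $g$ over $\Delta_e$. The kernel of $\partial:\Ch\to H_{d-1}(F')$ is $H_d(F)$.
\end{block}

\begin{definition}
We define three linear maps.
\begin{enumerate}
\item $T_ex=x\cdot\lambda_e$, where the loop $\lambda_e$ goes out along $\iota_e^{-1}$, counterclockwise around $\partial\Delta_e$, and back. The difference $T_ex-x$ lies in $\Ch_e$ and depends only on $\partial x$.
\item $K:\Ch_e\to\Ch_{k(e)}$ is the parallel transport of the pair $(g^{-1}(\Delta_e),g^{-1}(p_e))$ as $\theta$ increases by $1$ and the sector rotates by $w_e$.
\item $x^\vee\in H_d(F,\partial F)$ is the class of $x\cdot\iota_e^{-1}o_e$, for $x\in\Ch_e$.
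\end{enumerate}
The \emph{turns} of an edge $e$ are the pairs $(t,e')$ with $\theta_e+t=\theta_{e'}$ in $\R/\Z$ and $0\leq t<w_{e'}$. List their edges in order of increasing $t$. Write $e=e_0,e_1,\ldots,e_r$ for those with $t<w_e$, and $e_{r+1},\ldots,e_s$ for the others.
\end{definition}

This is the rule of \ref{blc:data} on a single circle, with a safe walk replaced by an operator.

\subsection{Algebraic monodromy and variation}

\begin{thm}\label{thm:var}
For every auxiliary function, the map $x\mapsto x^\vee$ from $\Ch$ to $H_d(F,\partial F)$ is surjective. For $x\in\Ch_e$ we have
\[
 \Var(x^\vee)=Kx-T_{e_r}\cdots T_{e_0}x,\qquad
 G_*x=T_{e_s}\cdots T_{e_{r+1}}Kx .
\]
\end{thm}

\begin{proof}
Let $U$ be the preimage of a small closed disk around $0$. By duality, $H_d(U,\partial U)\cong H^d(F')=0$. Hence every class in $H_d(F,\partial F)$ has a representative outside the interior of $U$. Since $F\cap\partial B_\varepsilon$ is a product over $\D$, the boundary of the representative can be pushed into $g^{-1}(\partial\D)$. The complement of the small disk retracts onto the union of $\partial\D$, the $o_e$ and the $\Delta_e$. Surjectivity follows by excision.

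Choose a smooth nonincreasing function $\varpi(|u|)$ which vanishes near $\partial\D$, equals $w_e$ on the annulus containing $\Delta_e$, and is constant near $0$. Consider the flow
\[
 (u,\theta)\mapsto\bigl(ue^{2\pi is\varpi(|u|)},\theta+s\bigr),
\]
and let $h:\D\to\D$ be its time one map. Away from the interiors of the rotating sectors, $(g,f)$ is a submersion, so the generator of this flow lifts. Over the interiors, extend the lift to a vector field which projects to $\partial_\theta$. On $\partial B_\varepsilon$ we use the product structure. Over $\partial\D$ we use a compatible trivialization over the disk $\{|f|\leq\eta\}$.

The time one map $G$ of the lift covers $h$ outside the sectors, induces $K$ over them, and is the identity over $\partial\D$. On $F\cap\partial B_\varepsilon$ it is $\id\times h$. Undoing $h$ in a collar of this set turns $G$ into the geometric monodromy. All our cycles can be taken disjoint from that collar, so we may compute with $G$. We obtain
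\begin{equation}\label{eq:two}
 G_*x=Kx\cdot\iota_{k(e)}^{-1}h(\iota_e),\qquad
 \Var(x^\vee)=Kx\cdot\iota_{k(e)}^{-1}h(o_e)-x\cdot\iota_e^{-1}o_e .
\end{equation}
The second equality holds in homology relative to the fiber over the end point of $o_e$. As $\Var(x^\vee)$ is an absolute class, we may apply the path $h(o_e)^{-1}\iota_{k(e)}$ without changing it. This gives
\begin{equation}\label{eq:loop}
 \Var(x^\vee)=Kx-x\cdot\bigl(\iota_e^{-1}\,o_e\,h(o_e)^{-1}\,\iota_{k(e)}\bigr).
\end{equation}

Cut the complement of the sectors along the rays of angle $\theta_{e'}$ from each $\Delta_{e'}$ to $\partial\D$. What remains is simply connected. So a loop at $0$ which crosses some of these rays counterclockwise is homotopic to the product of the corresponding $\lambda_{e'}$, in the order of crossing.

The paths $\iota_e$, $o_e$ and $\iota_{k(e)}$ cross no ray. The spiral $h(o_e)^{-1}h(\iota_e)$ has argument $\theta_e-\epsilon'+t$ at the radii where $\varpi=t$, and it passes through $p_{k(e)}$ at $t=w_e$. It crosses the ray of $e'$ exactly when this argument is $\theta_{e'}$ and $t<w_{e'}$. For $\epsilon'$ small, its first part therefore crosses the rays of $e_0,\ldots,e_r$, and its second part those of $e_{r+1},\ldots,e_s$. Substituting in \eqref{eq:loop} and \eqref{eq:two} gives the formulas.
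\end{proof}

\subsection{A basis of thimbles}

In general, $K$ contains information which is not visible in the angles and weights, and it can have infinite order (Example~\ref{ex:cusp}). A suitable choice of $g$ removes this.

By Hironaka's theorem there is a projective resolution $\pi:Y\to X$, an isomorphism away from $0$, with the following properties. The set $\pi^{-1}(0)$ is a divisor $D=\sum_iD_i$, the divisor $\tilde C+\sum_im_iD_i$ of $f$ has simple normal crossings, and $-A$ is $\pi$-ample for some effective divisor $A$ supported on $D$.

\begin{thm}\label{thm:simple}
There is an auxiliary function $g$, with divisor $\tilde L+\sum_ic_iD_i$ on $Y$, with the following properties.
\begin{enumerate}
\item The divisor $D+\tilde C+\tilde L$ has simple normal crossings, and the Hironaka numbers $h_i=m_i/c_i$ are pairwise distinct.
\item Every weight is one of the $h_i^{-1}$. The edges of weight $h_i^{-1}$ form $(-1)^d\chi(D_i^\circ)$ orbits of $k$, each of length $m_i$, where $D_i^\circ$ is $D_i$ minus the other components of $D+\tilde C+\tilde L$.
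\item Each $\Ch_e$ is generated by one thimble $S_e$. These can be oriented so that
\[
 KS_e=S_{k(e)},\qquad T_ex=x+(-1)^{d(d+1)/2}\langle\partial x,\partial S_e\rangle\,S_e,
\]
where $\langle\cdot,\cdot\rangle$ is the intersection form of $F'$. The intersection number $S_e\cdot S_{e'}^\vee$ is $(-1)^{d(d-1)/2}$ if $e=e'$, and zero otherwise.
\end{enumerate}
Thus Theorem~\ref{thm:var} gives the matrices of $\Var$ and $G_*$ in terms of the angles, the Hironaka numbers and the integers $\langle\partial S_e,\partial S_{e'}\rangle$ alone.
\end{thm}

\begin{proof}
\emph{Choice of the orders.} Ampleness is an open condition. After replacing $A=\sum a_iD_i$ by a large multiple and changing its coefficients slightly, we may assume that the $a_i/m_i$ are pairwise distinct. Put
\[
 Z=\sum_ic_iD_i=N\Bigl(\prod_im_i\Bigr)A+D .
\]
Then $\gcd(c_i,m_i)=1$, and for $N$ large the $c_i/m_i$ are pairwise distinct. Also for $N$ large, the bundle $\mathcal O_Y(-Z)$ is the product of three $\pi$-very ample bundles and a $\pi$-generated one. So there is a finite dimensional space $W$ of its sections near $D$ which surjects onto the $1$-jets at any two distinct points of $D$. Since $X$ is normal, these sections are functions on $X$.

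\emph{Choice of the function.} By Bertini's theorem, a general $g\in W$ satisfies (i), and so is an auxiliary function. Let $g_i$ be the restriction of $g^{m_i}/f^{c_i}$ to $D_i^\circ$. By the condition on jets, the pairs $(g,p)$ with $p$ a critical point of $g_i$ form a manifold of the same dimension as $W$. For a regular value $g$ of its projection to $W$, all critical points of $g_i$ are nondegenerate. Similarly, consider the triples $(g,p,p')$ where $p\neq p'$ are critical points with $\arg g_i(p)=\arg g_i(p')$. They form a real manifold of dimension $\dim_\R W-1$. By Sard's theorem we can choose $g$ so that the critical points of each $g_i$ are nondegenerate, and their values have distinct arguments.

\emph{The polar curve.} Off the total divisor, $\Gamma$ is the zero set of the logarithmic form $d\log f\wedge d\log g$. Assign $(m_j,c_j)=(1,0)$ to $\tilde C$ and $(0,1)$ to $\tilde L$. At a point of $D_i$ which lies on another component $D_j$, this form has double residue $m_ic_j-m_jc_i\neq0$. Hence the closure of $\Gamma$ meets $D$ only in the sets $D_i^\circ$.

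For the same reason, $d\log g_i$ has nonzero residue along every component of $D_i\setminus D_i^\circ$. As a section of the logarithmic cotangent bundle of $D_i$, it therefore vanishes only at the critical points of $g_i$. Their number is the top Chern number of this bundle, which is $(-1)^d\chi(D_i^\circ)$.

Near $p\in D_i^\circ$, take coordinates $(y,z_1,\ldots,z_d)$ with $f=y^{m_i}$ and $g=y^{c_i}\gamma(y,z)$, where $\gamma$ is a unit. Then $g_i=\gamma(0,z)^{m_i}$, and $\Gamma$ is given by $\partial_z\gamma=0$. So the closure of $\Gamma$ contains $p$ only if $p$ is critical for $g_i$. In that case the Morse lemma with a parameter gives new coordinates $z$ in which
\begin{equation}\label{eq:morse}
 f=y^{m_i},\qquad g=y^{c_i}\gamma_p(y)\,(1-z_1^2-\cdots-z_d^2),\qquad\gamma_p(0)\neq0 .
\end{equation}
Thus $p$ contributes $m_i$ nondegenerate critical points on $F_\theta$, of weight $c_i/m_i$. Their limit arguments are distinct, because $\gcd(c_i,m_i)=1$. Multiplied by $m_i$, each of these arguments equals $\arg g_i(p)+c_i\theta$. So different critical points of $g_i$ give different edges. This proves (ii), and shows that there is exactly one critical point over each sector.

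\emph{The thimbles.} In \eqref{eq:morse}, the set where $z$ is real is the germ of the thimble over the radial path going inwards from the critical value. Orient it by $z_1,\ldots,z_d$, and let $S_e$ be the resulting generator of $\Ch_e$. These oriented germs form a continuous single valued family for $y\neq0$, and so $KS_e=S_{k(e)}$. The expression for $T_e$ is the Picard--Lefschetz formula in $d$ variables \cite[Chapter 1]{AGV}.

To pass from $S_e$ to $S_e^\vee$, the initial direction of the path makes half a turn counterclockwise, which multiplies $z$ by $\sqrt{-1}$. Hence $S_e\cdot S_e^\vee$ is the intersection number of $\R^d$ and $\sqrt{-1}\,\R^d$ in $\C^d$, which is $(-1)^{d(d-1)/2}$. For $e\neq e'$, the thimbles $S_e$ and $S_{e'}^\vee$ lie over disjoint paths.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Examples on surfaces}

\begin{example}
The gyrograph of $(y^2-x^3)^2+x^5y$ computed in \cite{PS} has four repellers. Its graph $P$ consists of six segments of weight $1/6$ and thirteen of weight $2/13$, each with $\nu_Q=1$. So $\kappa=4-1-2=1$, as Theorem~\ref{thm:plane} requires.
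\end{example}

\begin{example}
Take one repeller, and a star with $n\geq2$ legs placed at the angles $j/n$. Choose the cyclic order at its center so that $\sigma(j)=j+a$, where $\gcd(a,n)=1$. Give it the weight $b/n$, for a positive integer $b$. The gyration from the leg $j$ takes $b$ turns and arrives at $j+b(a+1)$. This permutation commutes with $\sigma$, so we have a gyrograph, with
\[
 \kappa=1-\frac{b(n-1)}{n}.
\]
For $b=1$ the surface $X$ is a cyclic quotient of order $n$. For $n=2$ the fiber is an annulus, and the twist is the $2b$-th power of the Dehn twist along its core. This is the monodromy of $z$ on $\{xy=z^{2b}\}$.
\end{example}

\begin{example}\label{ex:cusp}
Let $X=\{xyz+x^4+y^4+z^4=0\}$, let $f$ and $g$ be generic linear forms, and set $L=\{g=0\}$. One blow-up resolves $X$. The exceptional divisor is a triangle of lines, with $m_i=c_i=1$. The three cylinders over its corners do not separate $F$, so these edges are not dead, and $L$ is not adapted. Thus the theorem of \cite{PS} does not extend to singular surfaces if one keeps the generic linear form.

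In Theorem~\ref{thm:var} all weights are equal here, and so $K=G_*$. This has infinite order, because a power of $G$ is a product of positive twists along disjoint curves, some of which are nonseparating.
\end{example}

\subsection{An example in any dimension}

\begin{example}
Let $f=z_0^n+z_1^2+\cdots+z_d^2$ with $n\geq2$, and $g=z_0$. There are $n$ equally spaced edges of weight $1/n$, and the only turn of each edge is the initial one. Orient the thimbles $S_j$, for $j\in\Z/n\Z$, so that they have the same boundary. The Picard--Lefschetz formula gives $T_jS_j=(-1)^dS_j$. Since $KS_j=\pm S_{j+1}$ and $\Var$ takes values in cycles, Theorem~\ref{thm:var} gives
\[
 \Var(S_j^\vee)=(-1)^d(S_{j+1}-S_j),
\]
which is the variation map of $A_{n-1}$.
\end{example}

\end{document}
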